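\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Multiple-Relay Slotted ALOHA at Finite Latency:\\ Tight Bounds on the Downlink Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multiple-relay slotted ALOHA, $K$ receivers that cannot communicate with each other forward the packets they decode to a sink over rate-limited links. Munari, Clazzer, Liva and Heindlmaier found the rates that allow full delivery when latency is unbounded. We consider frames of $m$ slots and determine the least expected number of lost packets up to constant factors, for every $K\ge2$ and every sum-rate bounded away from the trivial value $K$. At sum-rates above the throughput of one relay and up to that of all relays, the lack of cooperation costs $\Theta(\sqrt m)$ packets per frame. The lower bounds hold for nonlinear codes and any packet length. The upper bounds use linear codes on very long packets, which give up a few packets whenever the downlink is overloaded, although no relay can detect the overload. We also find the order of the loss at every boundary point of the rate region. Finally, for linear codes that ignore user identities, such as random linear coding, the cost rises to order $\sqrt{m\log m}$, and we compute its exact constant.
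\end{abstract}

\section{Introduction}

Receiver diversity is an inexpensive way to improve slotted ALOHA. Several relays listen to one random access channel (the \emph{uplink}) and, since they experience different fading, decode different sets of packets. These packets must then reach a sink over a \emph{downlink} of finite rate. The difficulty is that the sets overlap, and no relay knows which of its packets are duplicates.

The problem was posed in \cite{MHLB} and developed by Munari, Clazzer, Liva and Heindlmaier \cite{MCLH}. Their main downlink result \cite[Props.~3 and 4]{MCLH} identifies the rates at which all collected packets can be delivered as the number $m$ of uplink slots per frame tends to infinity. In particular, random linear coding (RLC) succeeds at any sum-rate above the uplink throughput $S$. For finite $m$, \cite[Sec.~VI]{MCLH} evaluates particular policies for two relays by approximation and simulation, and finds that RLC can do much worse than uncoded forwarding. The best possible performance at finite latency was left open. Subsequent studies such as \cite{MC,KMCS} turned to a second hop operated by random access.

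The closest finite-length results concern Slepian--Wolf coding, of which the downlink is an instance \cite{MHLB}. Tan and Kosut \cite{TK} and Nomura and Han \cite{NH} obtained second-order rate regions. Chen, Effros and Kostina \cite{CEK} showed that separate encoders of dependent sources can match a joint encoder up to third order. These works control the probability $P$ that \emph{something} is lost. Throughput depends instead on the expected \emph{number} of lost packets, which they locate only between $P$ and $KmP$. At sum-rate $S$, for example, there are more packets than downlink slots in about half of the frames. RLC can avoid this by ignoring $\Theta(\sqrt{m\log m})$ slots. Relays that knew each other's receptions would drop just the surplus, and lose $\Theta(\sqrt m)$ packets.

We ask how closely non-cooperative relays can approach this cooperative benchmark. For any number of relays, our contributions are the following:
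\begin{itemize}
\item we determine the optimal loss up to constant factors, uniformly in the sum-rate (Theorem~\ref{th:main}(a)). This yields the exact second-order term of the minimum sum-rate for small target loss rates (Corollary~\ref{cor:rate});
\item we show that the benchmark cannot be met to second order in throughput. For sum-rates above the single-relay throughput and up to $S$, the additional loss is $\Theta(\sqrt m)$ (Theorem~\ref{th:main}(b));
\item on the boundary of the rate region of \cite{MCLH}, we show that the loss is $\Theta(\sqrt m)$ where only the sum-rate constraint is tight, and $\Theta(\sqrt{m\log m})$ everywhere else (Theorem~\ref{th:region});
\item for linear codes whose coefficients depend only on the slots in which a relay decoded, we find the second-order term of the throughput with its constant (Theorem~\ref{th:blind}).
\end{itemize}

Several tools are adapted from other areas. That an arbitrary predicate of distributed inputs can be handled at constant rate on very long symbols is known from conditional disclosure of secrets \cite{AARV,AA}. We need a version for intersections of subspaces, and derive it with commutators in the manner of Barrington \cite{Bar}. The $\sqrt m$ lower bound rests on an anti-concentration estimate in the spirit of those for the Gap-Hamming problem \cite{CR,RY}. The logarithmic lower bounds combine a change of measure with the derivative argument behind the area theorem for erasure channels \cite{AKB}.

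Sec.~\ref{sec:model} describes the model. Sec.~\ref{sec:limits} treats the sum-rate, Sec.~\ref{sec:region} individual rates, and Sec.~\ref{sec:blind} codes that ignore user identities. Sec.~\ref{sec:concl} concludes and lists what remains open.

\section{System Model and Preliminaries}\label{sec:model}

We use the model of \cite[Secs.~II and IV]{MCLH}, with a set $\K$ of $K\ge2$ relays, load $G>0$ and erasure probability $\varepsilon\in(0,1)$. Constants may depend on these and on other parameters declared fixed. We write $a\asymp b$ if $a/b$ lies between two positive constants for all large $m$. Logarithms are natural.

In each of $m$ independent uplink slots, a Poisson number $U$ of packets with mean $G$ is sent. Each packet is erased on its way to each relay independently with probability $\varepsilon$. A relay decodes if exactly one packet reaches it. A packet consists of a \emph{label}, which identifies its user and is uniform on $[0,1]$, and a payload of $L$ uniform bits. All labels and payloads are independent.

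The \emph{view} $X_k$ of relay $k$ lists, for each slot, the decoded label or the fact that nothing was decoded. Its \emph{pattern} $Y_k\in\{0,1\}^m$ records only the slots in which it decoded. Let $\mc A_k$ be its set of packets, $\mc A=\bigcup_k\mc A_k$, and $C=|\mc A|$. For $\J\subseteq\K$, let $C_\J$ count the packets of $\mc A$ held by no relay outside $\J$.

An allocation $\bm n=(n_1,\dots,n_K)$ grants $n_k$ downlink slots to relay $k$. We put $n_\J=\sum_{k\in\J}n_k$ and $n=n_\K$, so that the sum-rate is $n/m$. A \emph{code} lets each relay map its view and payloads to a message $M_k$ of $n_kL$ bits. It is \emph{linear} if these maps are $\F_2$-linear for every view. As in \cite{MHLB,MCLH}, headers are not charged, so the sink knows the views. A packet is \emph{delivered} if, for the realised views, its payload is a function of $M=(M_1,\dots,M_K)$. Let $\mc B$ be the set of delivered packets and $\mc L=\mc A\setminus\mc B$ the set of lost ones. Define
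\[
\Lambda(m,\bm n)=\inf\E|\mc L|,\qquad \Lambda(m,n)=\min_{\bm n:\,n_\K=n}\Lambda(m,\bm n),
\]
where the infimum is over all $L$ and all codes. Random coefficients or shared seeds do not help, since their best realisation can be fixed.

Any $j$ relays collect on average
\[
S_j=\E\big[U\big(1-(1-(1-\varepsilon)\varepsilon^{U-1})^j\big)\big]
\]
packets per slot. Thus $S_1$ and $S:=S_K$ are the quantities $\mathsf S_{\mathsf{sa}}$ and $\mathsf S_{\mathsf{ul}}$ of \cite{MCLH}. The optimal downlink throughput is $S-\Lambda/m$, and the optimal loss rate is $\Lambda/(mS)$. The sequence $S_j$ is strictly increasing and strictly concave, so
\begin{equation}\label{eq:cuts}
\E C_\J=m(S-S_{K-|\J|})<\frac{|\J|}{K}\,mS,\qquad \emptyset\ne\J\ne\K .
\end{equation}
We write $\sigma^2=\Var(C)/m$. Every choice of which relays decode in a slot, and of which of them share a packet, has positive probability. Call a packet \emph{private} if only one relay holds it. Given $X_k$, the packets of $\mc A_k$ are private independently, each with probability $\gamma=(S-S_{K-1})/S_1\in(0,1)$.

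Every code loses at least $D=\max_{\J}(C_\J-n_\J)\ge0$ packets. By Hall's theorem, relays that know all views can lose exactly $D$. Since $\E D$ is convex and symmetric in $\bm n$, it is minimised for given $n$ by the \emph{balanced} allocation, whose entries differ by at most one. For that allocation we define the cooperative benchmark and the outage probability,
\[
\Lambda_0=\E D,\qquad P=\pr\{D>0\}.
\]
By \eqref{eq:cuts} and Hoeffding's inequality, $C_\J\le|\J|C/K-K$ for all nonempty $\J\neq\K$, except with probability $e^{-\Omega(m)}$. On that event $D=(C-n)^+$. Hence, uniformly in $n$,
\begin{equation}\label{eq:coop}
\Lambda_0=\E(C-n)^++e^{-\Omega(m)},\qquad P=\pr\{C>n\}+e^{-\Omega(m)}.
\end{equation}

We also use a standard tail estimate. Fix $\delta>0$ and let $\E C_\J\le x\le(|\J|-\delta)m$. Tilt the law of one slot exponentially, with parameter $\theta\ge0$, so that its contribution to $C_\J$ has mean $x/m$. Let $I$ be the relative entropy of the tilted law with respect to the original one. Then $\theta$ is bounded, $I$ is of order $\theta^2$, and
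\begin{equation}\label{eq:cramer}
e^{-mI-O(1+\sqrt{mI})}\le\pr\{C_\J>x\}\le e^{-mI}.
\end{equation}
The upper bound is Chernoff's. The lower bound follows from the Berry--Esseen theorem under the tilted law.

\section{Downlink Performance Limits at Finite Latency}\label{sec:limits}

\begin{thm}\label{th:main}
Fix $\delta,b>0$.
\begin{itemize}
\item[(a)] Uniformly for $0\le n\le(K-\delta)m$,
\[
\Lambda(m,n)\asymp\Lambda_0+P\log(e/P).
\]
\item[(b)] Uniformly for $(S_1+\delta)m\le n\le Sm+b\sqrt m$,
\[
\Lambda(m,n)-\Lambda_0\asymp\sqrt m .
\]
\end{itemize}
The upper bounds are attained by linear codes with the balanced allocation.
\end{thm}

In particular, the optimal throughput at a fixed sum-rate $R\in(S_1,S]$ is $R-\Theta(m^{-1/2})$. Some lower limit on $n$ is needed in (b): for $R<S_1$, one relay forwarding uncoded packets achieves throughput $R-e^{-\Omega(m)}$.

The theorem also refines the identity $R^*=S$ of \cite{MCLH}. Let $R^*(m,p)$ be the least $n/m$ with $\Lambda(m,n)\le p\,mS$.

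\begin{coroll}\label{cor:rate}
If $p\sqrt m\to0$ and $\log(1/p)=o(m)$, then
\[
R^*(m,p)=S+(1+o(1))\,\sigma\sqrt{\frac2m\log\frac1{p\sqrt m}} ,
\]
and the same expansion holds for cooperative relays.
\end{coroll}
\begin{IEEEproof}
Let $n=mS+z\sigma\sqrt m$ with $z\to\infty$ and $z=o(\sqrt m)$. In \eqref{eq:cramer} we then have $mI\sim z^2/2$ and $\theta\sim z/(\sigma\sqrt m)$. Moreover,
\[
\sqrt m\,\pr\{C>n+\sqrt m\}\le\E(C-n)^+\le\theta^{-1}e^{-mI}.
\]
By \eqref{eq:coop} and Theorem~\ref{th:main}(a), both $\Lambda_0$ and $\Lambda(m,n)$ equal $\sqrt m\,e^{-(1+o(1))z^2/2}$. Both are nonincreasing in $n$, and the claim follows by inversion.
\end{IEEEproof}

We prove the lower bounds of Theorem~\ref{th:main} first, and then construct the codes.

\subsection{Lower bounds on the loss}

The term $P\log(e/P)$ arises because a relay cannot tell when an outage occurs. A relay that is prepared to give up only a few packets in an outage will sometimes give them up needlessly.

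\begin{prop}\label{prop:rare}
Fix $\delta>0$. There is $c>0$ such that, for large $m$, if $n_\J\le(|\J|-\delta)m$ and $P_\J=\pr\{C_\J>n_\J\}$, then $\Lambda(m,\bm n)\ge cP_\J\log(e/P_\J)$.
\end{prop}
\begin{IEEEproof}
Since $\Lambda\ge P_\J$, we may assume that $P_\J$ is below any given constant. Then $n_\J>\E C_\J$, and $mI$ is large in \eqref{eq:cramer} with $x=n_\J$. Write $\mc O=\{C_\J>n_\J\}$.

Let $I_{k,s}$ be the R\'enyi divergence of order $s$ between the tilted and the original law of relay $k$'s observation in one slot. The ratio $I_{k,s}/I$ is continuous in $(\theta,s)$. It extends continuously to $\theta=0$, with value $s\Var(\E[C_\J|X_k])/\Var(C_\J)$. As $C_\J$ is not a function of $X_k$, the ratio is below one at $s=1$ for every $\theta\ge0$. By compactness, there are constants $s>1$ and $a\in(0,1/3)$ with $I_{k,s}\le(1-3a)I$ for all $k$. For an event $\mc D$ determined by $X_k$, Chernoff's argument and H\"older's inequality give
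\[
\pr(\mc O\cap\mc D)\le e^{-mI}\big(e^{mI_{k,s}}\pr(\mc D)\big)^{1-1/s}.
\]
Together with \eqref{eq:cramer}, this shows that
\begin{equation}\label{eq:holder}
\pr(\mc O\cap\mc D)\ge\frac{P_\J}{2K}\quad\Longrightarrow\quad\pr(\mc D)\ge e^{-(1-2a)mI}\ge P_\J^{1-2a}.
\end{equation}

Put $d=a\log(1/P_\J)/\log(1/\gamma)$. Let $\mc D_k$ be the event that, for the view $X_k$, relay $k$ assigns the same message to two distinct payload vectors differing in at most $d$ packets. If all these packets are private, they are lost. Hence $\E|\mc L|\ge\gamma^d\,\pr(\mc D_k)=P_\J^a\,\pr(\mc D_k)$.

On $\mc O$, two distinct payload vectors produce the same $M$, and they can differ only on $\mc L$. So either $|\mc L|>d$ or some $\mc D_k$ occurs. If the first alternative has probability at least $P_\J/2$, then $\E|\mc L|\ge dP_\J/2$. Otherwise \eqref{eq:holder} applies to some $\mc D_k$, and $\E|\mc L|\ge P_\J^{1-a}$. Either bound suffices.
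\end{IEEEproof}

For the balanced allocation, some $\J$ has $P_\J\ge2^{-K}P$. Any other allocation with the same total gives no more slots to its $|\J|$ poorest relays than the balanced one gives to $\J$. The function $x\log(e/x)$ is increasing on $(0,1]$. Thus Prop.~\ref{prop:rare} and $\Lambda\ge\Lambda_0$ prove the lower bound in Theorem~\ref{th:main}(a).

For part (b), we consider the \emph{waste}
\[
\omega=\min(C,n)-|\mc B|=|\mc L|-(C-n)^+\ge0 .
\]
A \emph{local selection} is a choice of subsets $\mc B_k\subseteq\mc A_k$, each determined by $X_k$ alone. Any code with little waste delivers essentially the union of a local selection.

\begin{lemma}\label{lem:local}
For every code there is a local selection such that $\mc B^*=\bigcup_k\mc B_k$ satisfies
\[
\E|\mc B\,\triangle\,\mc B^*|\le(4K/\gamma)\,\E\omega .
\]
\end{lemma}
\begin{IEEEproof}
Entropies are taken for fixed views and measured in units of $L$ bits. Let $W_{\mc T}$ denote the payloads of a set $\mc T$. For $\mc T\subseteq\mc A_k$ put $r_k(\mc T)=H(M_k|W_{\mc A_k\setminus\mc T})$. This function depends only on $X_k$, vanishes at $\emptyset$, and is nondecreasing. It is submodular because the payloads are independent.

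We have $H(M|W_{\mc B})=H(M)-|\mc B|\le\omega$. Also, $|\mc T|\le H(M|W_{\mc A\setminus\mc T})$ for $\mc T\subseteq\mc B$. Therefore
\begin{equation}\label{eq:rank}
r_k(\mc L\cap\mc A_k)\le\omega,\qquad |\mc T|\le\sum_kr_k(\mc T\cap\mc A_k)\quad\text{for }\mc T\subseteq\mc B.
\end{equation}
For $i\in\mc A_k$ let $p_i=\pr\{i\in\mc L\,|\,X_k\}$. Set $\mc B_k=\{i:p_i\le\gamma/2\}$ and $\mc L_k=\mc A_k\setminus\mc B_k$.

Order $\mc L_k$, and write $r_k(\mc L_k)$ as the sum of its nonnegative successive increments. By submodularity, $r_k(\mc L\cap\mc L_k)$ is at least the sum of the increments belonging to members of $\mc L$. Taking expectations given $X_k$ and using \eqref{eq:rank}, we get $(\gamma/2)\,r_k(\mc L_k)\le\E[\omega|X_k]$. The second part of \eqref{eq:rank} now gives
\[
\E|\mc B\setminus\mc B^*|\le\sum_k\E\, r_k(\mc L_k)\le(2K/\gamma)\,\E\omega.
\]

Next, draw two realisations of the views, independently given $X_k$. Let $\mc T\subseteq\mc A_k$ consist of the packets that are lost in the first and are both private and delivered in the second. Applying \eqref{eq:rank} in both realisations gives $|\mc T|\le r_k(\mc T)\le\omega$, where $\omega$ refers to the first. Each $i\in\mc B_k$ belongs to $\mc T$ with conditional probability at least $p_i(\gamma-p_i)\ge p_i\gamma/2$. Hence $\E|\mc B_k\setminus\mc B|\le(2/\gamma)\E\omega$. Summing over $k$ completes the proof.
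\end{IEEEproof}

It remains to show that no local selection can fill the downlink accurately. A relay may base each decision on its entire view, so $|\mc B^*|$ need not be a sum of independent terms. The following is proved in App.~\ref{app:anti}.

\begin{prop}\label{prop:anti}
In the range of Theorem~\ref{th:main}(b) there is $c>0$ such that, for large $m$, every local selection satisfies $\E\big||\mc B^*|-\min(C,n)\big|\ge c\sqrt m$.
\end{prop}

By Lemma~\ref{lem:local}, every code therefore has $(1+4K/\gamma)\E\omega\ge c\sqrt m$. With \eqref{eq:coop}, this proves the lower bound in Theorem~\ref{th:main}(b).

\subsection{Achievability via subspace alignment}

When $C>n$, the linear system at the sink necessarily has a kernel, and the lost packets are those on which the kernel does not vanish. Our codes confine it to a small group of packets. Throughout, a payload is a vector in $\F_q^\nu$, with $q$ a power of two.

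We start from a variant of the usual random coding bound (cf.\ \cite{Ho}). Let relay $k$ choose a subspace $\mc Z_k\subseteq(\F_q^\nu)^{\mc A_k}$, and put
\[
\mc N_\J=\big\{z\in(\F_q^\nu)^{\mc A}:\ z|_{\mc A_k}\in\mc Z_k\text{ for all }k\notin\J\big\}.
\]

\begin{lemma}\label{lem:outer}
Let each relay $k$ send $\nu n_k$ independent, uniformly random linear forms vanishing on $\mc Z_k$. The kernel of the resulting system equals $\mc N_\emptyset$, except with probability at most
\[
\frac1{q-1}\sum_{\J\ne\emptyset}q^{\dim\mc N_\J-\dim\mc N_\emptyset-\nu n_\J}.
\]
\end{lemma}
\begin{IEEEproof}
The kernel contains $\mc N_\emptyset$. For $z\notin\mc N_\emptyset$, let $\J=\{k:z|_{\mc A_k}\notin\mc Z_k\}$. Then $z\in\mc N_\J$, and $z$ lies in the kernel with probability $q^{-\nu n_\J}$. Take a union bound over the lines of each quotient $\mc N_\J/\mc N_\emptyset$.
\end{IEEEproof}

Plain RLC is the case $\nu=1$, $\mc Z_k=0$, in which $\dim\mc N_\J=C_\J$. Letting $q\to\infty$ gives
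\begin{equation}\label{eq:rlc}
\Lambda(m,\bm n)\le Km\,\pr\{D>0\}.
\end{equation}
To do better, we let the intersection of locally chosen subspaces respond to a global event.

\begin{lemma}\label{lem:test}
Let $\mc X_1,\dots,\mc X_K$ be finite sets, $q$ a power of $4$, $\ell=3\cdot2^K-2$ and $\nu=\ell\cdot3^{\sum_k|\mc X_k|}$. For every $f:\prod_k\mc X_k\to\{0,1\}$ there are subspaces $\mc V_k(x_k)\subseteq\F_q^\nu$ such that
\[
\dim\bigcap_k\mc V_k(x_k)=f(x)\,\nu/\ell\qquad\text{for all }x=(x_1,\dots,x_K).
\]
\end{lemma}
\begin{IEEEproof}
Regard the $\mc X_k$ as disjoint. Let $\Omega=\mathbb Z_3^{\mc X_1\cup\dots\cup\mc X_K}$, and let $\zeta\in\F_q$ have order three. For $p:\Omega\to\mathbb Z_3$, let $\bm D[p]$ be the diagonal matrix on $\F_q^\Omega$ with entries $\zeta^{p(y)}$. Let $\bm T_k$ be the permutation matrix of the translation $y\mapsto y+e_{x_k}$. Then
\[
\bm T_k^{-1}\bm D[p]\,\bm T_k\,\bm D[p]^{-1}=\bm D[p(\cdot+e_{x_k})-p].
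\]
Apply this identity for $k=1,\dots,K$, starting from $p(y)=\sum_{x'}(1-f(x'))\prod_ky_{x'_k}$. The $K$ differences leave the constant $1-f(x)$. Each step doubles the number of factors and adds two. Hence
\[
\bm F_\ell\cdots\bm F_1=\zeta^{1-f(x)}\bm I,
\]
where each $\bm F_i$ is invertible and depends on at most one $x_k$. Assign each factor to a relay that knows it.

Write vectors of $\F_q^\nu$ as $(u_0,\dots,u_{\ell-1})$ with $u_i\in\F_q^\Omega$, and set $u_\ell=u_0$. Define $\mc V_k(x_k)$ by the equations $u_i=\bm F_iu_{i-1}$ for the factors assigned to $k$. The intersection is isomorphic to $\{u_0:\zeta^{1-f(x)}u_0=u_0\}$, which has the stated dimension.
\end{IEEEproof}

What matters is that the fraction $1/\ell$ depends neither on $f$ nor on the sets $\mc X_k$. This lets the relays shed any jointly defined surplus $\Delta$ at a proportional cost.

\begin{prop}\label{prop:shed}
There is a constant $\kappa$ with the following property. Let $x_k$ be a finite-valued function of $X_k$ that determines $Y_k$, let $\Delta=\Delta(x_1,\dots,x_K)\ge0$, and let $w,h$ be integers with $2\le2w\le h\le m$. For each $\xi>0$ there is a linear code, whose coefficients at relay $k$ depend only on $x_k$, such that
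\[
\E|\mc L|\le\kappa\,\E\big[\Delta+w\ind\{\Delta>0\}\big]+Km\,\beta+\xi,
\]
where
\[
\beta=\pr\{C-\Delta>n\}+\pr\{\Delta>h/\kappa\}+\sum_{\emptyset\ne\J\ne\K}\pr\{C_\J+Kh>n_\J\}+me^{-w/\kappa}.
\]
The same holds if each relay discards its packets from a prescribed set of slots after the $h$-th, with $C$, $C_\J$ and $\mc L$ defined from the retained packets.
\end{prop}
\begin{IEEEproof}
Let $\phi>0$ be the probability that all relays decode the same packet in a slot, and put $\kappa=8K\ell/\phi$. Within the first $h$ slots, form disjoint groups of sizes $w_j=2^jw$, one for each $j\ge0$ with $w_j\le h/2$. Let $d_j=\lceil\phi w_j/2\rceil$. Call group $j$ \emph{sound} if all relays decode the same packet in at least $d_j$ of its slots. By Chernoff's bound, all groups are sound except with probability $me^{-w/\kappa}$.

Let $f_j(x)=1$ if $\Delta>0$ and $j$ is the least index with $d_j\ge\ell\Delta$, and let $f_j(x)=0$ otherwise. The largest group has more than $h/4$ slots, so such an index exists whenever $0<\Delta\le h/\kappa$. By minimality, it satisfies $w_j\le w+4\ell\Delta/\phi$. Let $\mc V_{j,k}(x_k)$ be the subspaces that Lemma~\ref{lem:test} provides for $f_j$.

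Choose distinct $\alpha_1,\dots,\alpha_m\in\F_q$. Let $\mc Z_k$ consist of the vectors that vanish outside the groups and have the following form on each group $j$. For some polynomial $\mu$ of degree less than $d_j$ with coefficients in $\mc V_{j,k}(x_k)$, the entry of the packet decoded in slot $t$ is $\mu(\alpha_t)$. Each relay then encodes as in Lemma~\ref{lem:outer}.

Suppose that all groups are sound and that none of the events appearing in $\beta$ occurs. If $z\in\mc N_\emptyset$, the polynomials representing $z$ on group $j$ at the different relays agree in $d_j$ points. They therefore coincide, and their coefficients lie in $\bigcap_k\mc V_{j,k}(x_k)$. Conversely, distinct polynomials with such coefficients give distinct elements of $\mc N_\emptyset$. Thus $\mc N_\emptyset=0$ if $\Delta=0$. If $\Delta>0$, then $\mc N_\emptyset$ is supported on the one group with $f_j=1$ and has dimension $\nu d_j/\ell\ge\nu\Delta$.

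In both cases $\dim\mc N_\K-\dim\mc N_\emptyset\le\nu(C-\Delta)\le\nu n$. For nonempty $\J\ne\K$, a vector in $\mc N_\J$ is supported on the groups and on the packets held only within $\J$. Hence $\dim\mc N_\J\le\nu(C_\J+Kh)\le\nu n_\J$. By Lemma~\ref{lem:outer}, the kernel is $\mc N_\emptyset$ except with probability $2^K/(q-1)$. In that case nothing is lost if $\Delta=0$, and at most $Kw_j\le\kappa(w+\Delta)$ packets are lost otherwise.

In all remaining cases the loss is at most $Km$. Take $q$ large and fix the best realisation of the random forms. Discarding packets after slot $h$ affects none of these steps.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bounds in Theorem~\ref{th:main}]
Use the balanced allocation, and first let $n\ge mS$. Let $x_k$ be the view with its labels quantised, and let $\tilde C\le C$ be the packet count inferred from the quantised views. Fine quantisation makes $\pr\{\tilde C\ne C\}$ arbitrarily small. Apply Prop.~\ref{prop:shed} with $\Delta=(\tilde C-n)^+$ and $h=\lfloor\eta m\rfloor$, for a small constant $\eta>0$. By \eqref{eq:cuts} and Hoeffding's inequality, the second and third terms of $\beta$ are $e^{-\Omega(m)}$. With $P'=\pr\{C>n\}\le P$, we obtain
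\begin{equation}\label{eq:upper}
\Lambda(m,n)\le\kappa\,\E(C-n)^++\kappa wP'+Km^2e^{-w/\kappa}+e^{-\Omega(m)}.
\end{equation}
The choice $w=\lceil\sqrt m\rceil$ gives $\Lambda(m,n)=O(\sqrt m)$.

If $n<mS$, apply this code to the first $\lfloor n/S\rfloor$ slots and ignore the rest. It delivers $n-O(\sqrt m)$ packets on average, so $\Lambda\le mS-n+O(\sqrt m)\le\Lambda_0+O(\sqrt m)$. This proves (b). It also proves (a) for $n<mS$, where $\Lambda_0\ge\E(C-mS)^+\asymp\sqrt m$.

Now let $mS\le n\le(S+c)m$, and take $w=\lceil\kappa\log(m^2/P')\rceil$. For a small enough constant $c$, \eqref{eq:cramer} ensures that $w\le h/2$ and that the last term of \eqref{eq:upper} is at most $P'$. Hence
\[
\Lambda(m,n)=O\big(\Lambda_0+P'\log m+P'\log(e/P')\big).
\]
If $P'\le m^{-1/4}$, the third term absorbs the second. Otherwise, note that each atom of $C$ has probability $O(m^{-1/2})$ by the Berry--Esseen theorem. Then $\E(C-n)^+=\Omega(P'm^{1/4})$, and the first term absorbs the second.

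Finally, for $n>(S+c)m$ we have $P\le e^{-\Omega(m)}$, and \eqref{eq:rlc} gives $\Lambda=O(P\log(e/P))$.
\end{IEEEproof}

\section{Impact of the Rate Allocation}\label{sec:region}

The rate region of \cite{MCLH} consists of the vectors $(R_1,\dots,R_K)$ with
\begin{equation}\label{eq:region}
\sum_{k\in\J}R_k\ge S-S_{K-|\J|}\qquad\text{for all nonempty }\J\subseteq\K .
\end{equation}
Its boundary points are not equally good at finite latency. To show this we use the following form of the area argument.

\begin{lemma}\label{lem:area}
Fix $a>0$ and $0<\eta<1/4$. Let $\pi=(\pi_1,\dots,\pi_m)$ have independent finite-valued components, let $c_t=c_t(\pi_t)\in[0,K]$, and put $v=\sum_t\Var c_t$. Let $\rho,\rho_1,\dots,\rho_m$ be functions of $\pi$ such that $\rho_t$ does not depend on $\pi_t$ and $0\le\rho-\rho_t\le K$. Put $\Xi=\sum_t|\rho-\rho_t-c_t|$. If $v\ge am$ and $\E\Xi\le m^{1/2+\eta}$, then, uniformly,
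\[
\max\rho-\E\rho\ge(1-o(1))\sqrt{(1-4\eta)\,v\log m}.
\]
\end{lemma}
\begin{IEEEproof}
Tilt the law of $\pi$ by $\exp(\theta\sum_tc_t)$, for $0\le\theta\le\theta_0=\sqrt{(1-4\eta)(\log m)/v}$. The components remain independent, and $\sum_t\Var_\theta c_t=v+O(\theta m)$. Under the tilted law, the log-likelihood ratio thus has mean at most $(\frac12-2\eta+o(1))\log m$ and variance $O(\log m)$. By Chebyshev's inequality, it exceeds $(\frac12-\frac32\eta)\log m$ with probability $O(1/\log m)$. Therefore
\[
\E_\theta\Xi\le m^{1/2-3\eta/2}\,\E\Xi+O(m/\log m)=o(m).
\]
Since $\rho_t$ and $c_t$ are independent,
\[
\frac{d}{d\theta}\E_\theta\rho=\sum_t\Cov_\theta(\rho-\rho_t,c_t)\ge\sum_t\Var_\theta c_t-K\,\E_\theta\Xi=(1-o(1))v.
\]
Integrate over $[0,\theta_0]$ and use $\E_{\theta_0}\rho\le\max\rho$.
\end{IEEEproof}

\begin{thm}\label{th:region}
Fix rates satisfying \eqref{eq:region}, and let $n_k=\lfloor mR_k\rfloor$.
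\begin{itemize}
\item[(a)] If no constraint is tight, then $\Lambda(m,\bm n)\le e^{-\Omega(m)}$. If in addition all $R_k<1$, then $\Lambda(m,\bm n)\asymp m\,\pr\{D>0\}$.
\item[(b)] If only the constraint for $\J=\K$ is tight, then $\Lambda(m,\bm n)\asymp\sqrt m$.
\item[(c)] If the constraint for some $\J\ne\K$ is tight, then $\Lambda(m,\bm n)\asymp\sqrt{m\log m}$.
\end{itemize}
\end{thm}
\begin{IEEEproof}
Part (a) follows from Hoeffding's inequality, \eqref{eq:rlc} and Prop.~\ref{prop:rare}. In (b), the lower bound is $\E(C-n)^+$. For the upper bound, the derivation of \eqref{eq:upper} applies, because $n\ge mS-K$ and all other constraints have positive slack.

For the upper bound in (c), ignore the last $\lceil A\sqrt{m\log m}\,\rceil$ slots and use plain RLC over $\F_2$. For a large constant $A$, Hoeffding's inequality shows that the retained packets satisfy $C_\J\le n_\J-\log_2m$ for all nonempty $\J$, except with probability $O(1/m)$. By Lemma~\ref{lem:outer}, the loss is $O(\sqrt{m\log m})$.

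For the lower bound, let $\J\ne\K$ be tight, and condition on the views of the relays in $\J$. Let $\pi_t$ be the set of their packets from slot $t$ that no relay outside $\J$ holds. These sets are conditionally independent. Put $c_t=|\pi_t|$ and $\mc P=\bigcup_t\pi_t$. With $r(\mc T)=H\big((M_k)_{k\in\J}\,|\,W_{\mc A\setminus\mc T}\big)$, define
\[
\rho=r(\mc P)\le n_\J,\qquad\rho_t=r(\mc P\setminus\pi_t).
\]
The messages of the other relays are functions of $W_{\mc A\setminus\mc P}$. The difference $\rho-\rho_t$ is the mutual information between $(M_k)_{k\in\J}$ and $W_{\pi_t}$ given $W_{\mc A\setminus\mc P}$. It therefore lies between $|\pi_t\cap\mc B|$ and $c_t$, so that $\Xi\le|\mc L|$. Likewise $\rho\ge C_\J-|\mc L|$. Since $\E C_\J\ge n_\J$, we get $\E|\mc L|\ge\E[n_\J-\rho]$.

We may assume $\E|\mc L|\le m^{0.6}$. With probability tending to one, the conditional mean of $\Xi$ is then at most $m^{0.7}$. Also $v\ge am$ for some constant $a>0$ with probability tending to one, since $v$ is a sum of i.i.d.\ terms with positive mean. Lemma~\ref{lem:area} with $\eta=0.2$ completes the proof.
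\end{IEEEproof}

For two relays at sum-rate $S$, the allocation $(S_1,S-S_1)$ evaluated in \cite[Sec.~VI]{MCLH} falls under case (c). Splitting the same total equally lowers the optimal loss by a factor of order $\sqrt{\log m}$.

\section{Downlink Performance of Label-Blind Codes}\label{sec:blind}

Call a linear code \emph{label-blind} if the coefficients of relay $k$ depend only on its pattern $Y_k$. The class contains the RLC of \cite{MCLH}, also when combined with their channel-agnostic dropping. Let $\Lambda_{\mathsf b}(m,n)$ be the infimum of the expected loss over this class and over allocations with total $n$.

For $0\le j\le K$, let $V_j$ be the expected conditional variance of the number of packets that $j$ given relays collect in a slot, given which of the $K$ relays decode in that slot. Then $V_0=V_1=0$, and $V_j>0$ for $j\ge2$. Let $V(\cdot)$ be the lower convex envelope of the points $(S_j,V_j)$. It is positive on $(S_1,S]$.

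\begin{thm}\label{th:blind}
Fix $R\in(S_1,S]$ and let $n=\lfloor mR\rfloor$. Then
\[
\Lambda_{\mathsf b}(m,n)-\Lambda_0=(1+o(1))\sqrt{V(R)\,m\log m}.
\]
Equivalently, the best label-blind throughput is $R-(1+o(1))\sqrt{V(R)(\log m)/m}$. The same order is attained by binary RLC on a subset of the slots, for every packet length.
\end{thm}
\begin{IEEEproof}
The two formulations agree by \eqref{eq:coop}, since $\E(n-C)^+=O(\sqrt m)$. The last claim follows by applying the code of Theorem~\ref{th:region}(c), with equal rates, to the first $\lfloor n/S\rfloor$ slots.

\emph{Lower bound.} We may assume $\E\omega\le\sqrt m\log m$. For a label-blind code, the selection of Lemma~\ref{lem:local} depends only on the patterns. Condition on $Y=(Y_1,\dots,Y_K)$. Let $\pi_t$ record which relays share a packet in slot $t$; these variables are conditionally independent. Let $c_t(\pi_t)$ count the packets of $\mc B^*$ in slot $t$.

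Put $\rho=H(M)$, and let $\rho_t$ be the entropy of $M$ given the payloads of slot $t$. By linearity, $\rho_t$ is the normalised rank of the columns belonging to the other slots, so it does not depend on $\pi_t$. The mutual information $\rho-\rho_t$ is at least the number of delivered packets of slot $t$. Independence of the payloads gives $\sum_t(\rho-\rho_t)\le\rho\le\min(C,n)$. Consequently
\[
\Xi\le\omega+|\mc B\,\triangle\,\mc B^*|,\qquad\E\Xi=O(\sqrt m\log m).
\]
Moreover $\E\big||\mc B^*|-mR\big|=o(m)$. In App.~\ref{app:var} we show that this forces $v\ge mV(R)-o(m)$ with probability tending to one. Hence, for each fixed $\eta$, Lemma~\ref{lem:area} applies with probability tending to one. As $|\mc B|\le\rho\le n$,
\[
n-\E|\mc B|\ge(1-o(1))\sqrt{(1-4\eta)V(R)\,m\log m}.
\]
Let $\eta\to0$.

\emph{Upper bound.} Choose probability weights $a_j$ with $\sum_ja_jS_j=R$ and $\sum_ja_jV_j=V(R)$. Make each set of $j$ relays the \emph{active set} in $a_jm/\binom Kj+O(1)$ slots. Inactive relays discard their packets. Then make all relays active in the first $h=\lceil m^{2/3}\rceil$ slots. Finally, deactivate $o(m)$ later slots, so that the number $C'$ of retained packets satisfies
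\[
n-y-K\le\E C'\le n-y,\qquad y=(1+\eta)\sqrt{V(R)\,m\log m}.
\]
Apply Prop.~\ref{prop:shed} with the balanced allocation, $x_k=Y_k$, $w=\lceil\sqrt m\rceil$ and $\Delta=(\E[C'|Y]-\E C')^+$. We have $\E\Delta=O(\sqrt m)$ and $\pr\{\Delta>h/\kappa\}\le e^{-\Omega(m^{1/3})}$.

Some $j\ge2$ has $a_j>0$, and $S_i>iS_j/j$ for $0<i<j$. Averaging over active sets shows that, for $0<i<K$, any $i$ relays retain on average at least $(iR/K+c)m$ packets, for a constant $c>0$. Hence the third term of $\beta$ is $e^{-\Omega(m)}$.

The event $C'-\Delta>n$ implies $C'-\E[C'|Y]>y$. The left side is a sum of independent, bounded, centred terms with total variance $mV(R)+o(m)$. By Bernstein's inequality, the event has probability at most $m^{-(1+\eta)^2/2+o(1)}=o(m^{-1/2})$. Thus $n-y-O(\sqrt m)$ packets are delivered on average. Let $\eta\to0$.
\end{IEEEproof}

For $K=2$, the relays decode the same packet with probability $\phi=G(1-\varepsilon)^2e^{-G(1-\varepsilon^2)}$, and two different packets with probability $G\varepsilon^2\phi$. The constant is therefore
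\[
V(R)=\frac{R-S_1}{S-S_1}\cdot\frac{G\varepsilon^2\phi}{1+G\varepsilon^2}.
\]

\section{Conclusions}\label{sec:concl}

We have determined the order of the optimal downlink loss of multiple-relay slotted ALOHA at finite latency. For sum-rates in $(S_1,S]$, the lack of cooperation costs $\Theta(\sqrt m)$ packets per frame. A further factor $\sqrt{\log m}$ is unavoidable for label-blind codes, and for all codes at boundary points of the rate region where a proper subset of the relays has no spare rate.

The constants in Theorem~\ref{th:main} remain undetermined. Moreover, the codes of Prop.~\ref{prop:shed} need packets of length at least doubly exponential in $m$, so they establish limits and are not practical schemes. This applies both to the $O(\sqrt m)$ bounds and to the attainment of the constant in Theorem~\ref{th:blind}. We do not know whether polynomial packet length suffices.

\appendices

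\section{Proof of Proposition~\ref{prop:anti}}\label{app:anti}

We first prove a Gaussian estimate, using a Riesz product and the truncation familiar from proofs of Grothendieck's inequality. Norms of random variables are $L^2$ norms.

\begin{lemma}\label{lem:gauss}
Fix $s,\alpha>0$. Let $\Gamma,\Gamma'$ be independent standard Gaussian vectors of equal dimension, at most $sm$. Let
\[
\Phi=f(\Gamma)+f'(\Gamma')-\sum_iu_i(\Gamma)\,u'_i(\Gamma')
\]
be a finite sum of bounded terms with $\sum_i\|u_i\|\|u_i'\|\le m$. Put $\hat u_i=\E[u_i\Gamma]$ and $\hat u'_i=\E[u'_i\Gamma']$. If an orthogonal projection $\Pi$ satisfies $\sum_i\langle\Pi\hat u_i,\Pi\hat u'_i\rangle\ge\alpha m$, then $\E|\Phi|\ge c\sqrt m$ for large $m$, where $c=c(s,\alpha)>0$.
\end{lemma}
\begin{IEEEproof}
Let $g_j,g_j'$ be the coordinates of $\Pi\Gamma,\Pi\Gamma'$ in an orthonormal basis of the range of $\Pi$. Let $\psi$ be clipping to $[-B,B]$, with $B$ so large that $\|\psi(g_j)-g_j\|\le\alpha/4$. For a set $\mc S$ of coordinates, put $u_i[\mc S]=\E[u_i\prod_{j\in\mc S}\psi(g_j)]$, and define $u_i'[\mc S]$ likewise. Bessel's inequality gives
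\[
\sum_{\mc S}u_i[\mc S]^2\le\|u_i\|^2,\qquad\sum_j\big(u_i[\{j\}]-\E[u_ig_j]\big)^2\le(\alpha/4)^2\|u_i\|^2,
\]
and the same for $u_i'$. Hence $\sum_{i,j}u_i[\{j\}]\,u_i'[\{j\}]\ge\alpha m/2$.

Let $\Psi$ be the imaginary part of $\prod_j\big(1+\sqrt{-1}\,\psi(g_j)\psi(g_j')/\sqrt m\big)$. Then $|\Psi|\le e^{sB^4/2}$, and $\Psi$ is orthogonal to $f$ and $f'$. Only sets $\mc S$ of odd size occur in its expansion. Treating those of size at least three by the Cauchy--Schwarz inequality, we get
\[
-\E[\Phi\Psi]\ge m^{-1/2}\cdot\alpha m/2-m^{-3/2}\cdot m.
\]
Dividing by the bound on $|\Psi|$ proves the lemma.
\end{IEEEproof}

Write $N=|\mc B^*|$. We may assume $\delta\le S-S_1$ and $\E|N-\min(C,n)|\le\sqrt m$. Then $\E N\ge\min(mS,n)-O(\sqrt m)$.

\emph{Step 1: two relays often make overlapping choices.} Replace the observation of every relay in slot $t$ by one common, fresh, uniform label. Let $\J_t$ be the set of relays that would then select this packet. Labels are independent of erasures and of the other slots, so
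\begin{equation}\label{eq:mean}
\E N=\sum_t\E S_{|\J_t|}.
\end{equation}
Since $S_j\le S_1+S\ind\{j\ge2\}$, we get $\sum_t\pr\{|\J_t|\ge2\}\ge\delta m/(2S)$ for large $m$. Hence some pair of relays, say $1$ and $2$, satisfies
\[
\bar p:=\frac1m\sum_t\pr\{1,2\in\J_t\}\ge\frac{\delta}{SK^2}.
\]

\emph{Step 2: conditional independence.} Consider the two events that only relays $1$ and $2$ decode in a slot, and that their packets are respectively equal or different. Let $\lambda>0$ be the smaller of their probabilities. For any integer $s\ge2$, a slot can be generated as follows. With probability $\lambda$ it is \emph{free}: $s$ uniform labels are drawn, relays $1$ and $2$ independently pick one of them uniformly, and the other relays decode nothing. Otherwise the slot is drawn from the remainder of its law.

Let $T$ reveal which slots are free, the $s$ labels of each free slot, and all observations in the other slots. Condition on $T$. Represent the picks of relay $1$ by a standard Gaussian vector $\Gamma$ with a block of $s$ coordinates for each free slot, the pick being the position of the largest coordinate in the block. Represent the picks of relay $2$ by an independent copy $\Gamma'$. The views and selections of all other relays are now fixed.

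By inclusion--exclusion, $\Phi=N-n$ has the form in Lemma~\ref{lem:gauss}, where $u_i$ and $u_i'$ indicate that relay $1$, respectively $2$, holds and selects packet $i$. The index $i$ ranges over the $s$ candidates of each free slot, and over those packets of the other slots that are held by both relays and selected by no third relay. Each slot contributes at most one to $\sum_i\|u_i\|\|u_i'\|$.

For a candidate $i$, let $\chi_i$ and $\chi_i'$ be the conditional probabilities that relay $1$, respectively $2$, selects it when it is picked. Put $\tau=(sm)^{-1}\sum_i\chi_i\chi'_i$, with the sum over all candidates. Then $\tau$ is at most the fraction of free slots. Conditional independence gives $\E\tau=\lambda\bar p$. With $\tau_0=\lambda\delta/(2SK^2)$, it follows that $\pr\{\tau\ge\tau_0\}\ge\tau_0$.

\emph{Step 3: fluctuations given $T$.} Let $\mu_s$ be the expected maximum of $s$ independent standard Gaussians. Fix $s$ so large that $1/s+3/\mu_s\le\tau_0/2$, and put $\varrho=\mu_s/(s-1)$.

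For a candidate $i$ of slot $t$, the function $u_i$ is the indicator that $i$ is picked, times a $\{0,1\}$-valued function of the other blocks with mean $\chi_i$. By symmetry and Bessel's inequality,
\[
\hat u_i=\varrho\chi_i\big(e_i-\ind_t/s\big)+z_i,\qquad|z_i|\le1/s,
\]
where $\ind_t$ is the all-one vector of block $t$. The same holds for $\hat u_i'$.

Let $\Pi$ project onto the orthogonal complement of the vectors $\ind_t$ and of the $\hat u_i$ from slots that are not free. There is at most one such vector per slot, so $\sum_i(1-\Pi_{ii})\le m$. Slots that are not free contribute zero to $\sum_i\langle\Pi\hat u_i,\Pi\hat u_i'\rangle$. Each candidate contributes at least
\[
\varrho^2\chi_i\chi_i'\Pi_{ii}-2\varrho/s-1/s^2\ge\varrho^2\big(\chi_i\chi_i'\Pi_{ii}-3/\mu_s\big).
\]
The total is thus at least $\varrho^2sm(\tau-1/s-3/\mu_s)$. By Lemma~\ref{lem:gauss}, there is a constant $c_1>0$ such that
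\begin{equation}\label{eq:cond}
\E\big[|N-n|\,\big|\,T\big]\ge c_1\sqrt m\qquad\text{whenever }\tau\ge\tau_0 .
\end{equation}

\emph{Step 4: conclusion.} We use $|N-\min(C,n)|\ge|N-n|-(n-C)^+$, and the inequality $(x-a)^+\le x^2/(4a)$ for $a>0$. Put $b'=\sigma^2/(\tau_0c_1)$. If $n\le mS-b'\sqrt m$, then $\E(n-C)^+\le\tau_0c_1\sqrt m/4$, whereas \eqref{eq:cond} gives $\E|N-n|\ge\tau_0c_1\sqrt m$. This settles the first case.

Otherwise $\E N\ge mS-O(\sqrt m)$, and \eqref{eq:mean} forces $\bar p\to1$. The fraction of free slots then exceeds $\tau$ by a nonnegative amount of mean $\lambda(1-\bar p)\to0$. Hence $\pr\{\tau\ge\tau_0\}\to1$. Now $\E[C|T]$ is a sum of $m$ nonconstant i.i.d.\ terms with mean $S$, and $n\le mS+b\sqrt m$. By the central limit theorem, the event
\[
\big\{\tau\ge\tau_0,\ \ \E[C|T]\ge n+\sqrt m/c_1\big\}
\]
has probability bounded away from zero. On it, $\Var(C|T)\le m$ gives $\E[(n-C)^+|T]\le c_1\sqrt m/4$. Together with \eqref{eq:cond}, this proves the proposition. \hfill$\blacksquare$

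\section{The Variance of a Label-Blind Selection}\label{app:var}

Let $\mc Y_t$ be the set of relays that decode in slot $t$, and let $\mc I_t\subseteq\mc Y_t$ be those that select their packet. Whether $k\in\mc I_t$ is determined by $Y_k$. The next lemma is a weak concentration statement of the kind met in parallel repetition \cite{Raz}, and uses the same device of conditioning to make the parties independent.

\begin{lemma}\label{lem:game}
Fix a function $F$ with $\E F(\J\cap\mc Y_1,\mc Y_1)\ge0$ for every $\J\subseteq\K$. Put $Z=m^{-1}\sum_tF(\mc I_t,\mc Y_t)$. Then $\E(-Z)^+\to0$, uniformly over selections.
\end{lemma}
\begin{IEEEproof}
Scale $F$ so that $|F|\le1$. The law of $\mc Y_t$ has full support. We may thus regard each slot as \emph{free} with some probability $\lambda>0$, in which case the bits $Y_{k,t}$ are independent and uniform. Let $T_{-t}$ reveal, for the slots other than $t$, which are free and the patterns of the rest.

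Consider a product event $\mc R=\bigcap_k\mc R_k$, with $\mc R_k$ determined by $Y_k$. Put $a_{k,t}(x)=\pr\{\mc R_k\,|\,Y_{k,t}=x,T_{-t}\}$. Given $T_{-t}$, $\mc Y_t$ and $\mc R$, the relays in $\mc Y_t$ select independently, with probabilities that do not depend on $\mc Y_t$. So, for a random set $\J$ that is conditionally independent of $\mc Y_t$,
\begin{align*}
\E[F(\mc I_t,\mc Y_t)\ind_{\mc R}\,|\,T_{-t}]&=\E\Big[F(\J\cap\mc Y_t,\mc Y_t)\prod_ka_{k,t}(Y_{k,t})\,\Big|\,T_{-t}\Big]\\
&\ge-\sum_k|a_{k,t}(1)-a_{k,t}(0)|.
\end{align*}
The inequality follows by replacing each $a_{k,t}(Y_{k,t})$ with $a_{k,t}(0)$ and using the hypothesis on $F$.

Given all free positions and all other patterns, the numbers $a_{k,t}(1)-a_{k,t}(0)$ for free $t$ are twice the first-order Fourier coefficients of $\ind_{\mc R_k}$. Their squares sum to at most one. Slot $t$ is free independently of $T_{-t}$, so $\lambda\sum_t\E(a_{k,t}(1)-a_{k,t}(0))^2\le1$. Hence $\E[Z\ind_{\mc R}]\ge-K/\sqrt{\lambda m}$.

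Let $\hat Z$ be the average of $F(\mc I_t,\mc Y_t)$ over $r$ independent uniformly sampled slots. For fixed sample positions, $\{\hat Z<0\}$ is a disjoint union of at most $3^{Kr}$ product events. Since $(-Z)^+\le|Z-\hat Z|-Z\ind\{\hat Z<0\}$,
\[
\E(-Z)^+\le r^{-1/2}+3^{Kr}K/\sqrt{\lambda m}.
\]
Let $m\to\infty$ and then $r\to\infty$.
\end{IEEEproof}

To complete the proof of Theorem~\ref{th:blind}, let $\varsigma$ be the slope of a supporting line of $V$ at $R$, so that $V_j\ge V(R)+\varsigma(S_j-R)$ for all $j$. Let $N_{\mc I}$ be the number of packets that the relays in $\mc I$ collect in the first slot, and put
\[
F(\mc I,\mc Y)=\Var(N_{\mc I}\,|\,\mc Y_1=\mc Y)-V(R)-\varsigma\big(\E[N_{\mc I}\,|\,\mc Y_1=\mc Y]-R\big).
\]
This function satisfies the hypothesis of Lemma~\ref{lem:game}, and
\[
mZ=v-mV(R)-\varsigma\big(\E[\,|\mc B^*|\;|\,Y]-mR\big).
\]
The last term is $o(m)$ in mean. Hence $v\ge mV(R)-o(m)$ with probability tending to one, as required. \hfill$\blacksquare$

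\begin{thebibliography}{99}
\bibitem{MHLB} A. Munari, M. Heindlmaier, G. Liva, and M. Berioli, ``The throughput of slotted Aloha with diversity,'' in \emph{Proc. Allerton Conf.}, 2013, arXiv:1401.3660.
\bibitem{MCLH} A. Munari, F. Clazzer, G. Liva, and M. Heindlmaier, ``Multiple-relay slotted ALOHA: Performance analysis and bounds,'' arXiv:1903.03420, 2019.
\bibitem{MC} A. Munari and F. Clazzer, ``Modern random access for beyond-5G systems: A multiple-relay ALOHA perspective,'' arXiv:1906.02054, 2019.
\bibitem{KMCS} R. Kassab, A. Munari, F. Clazzer, and O. Simeone, ``Grant-free coexistence of critical and non-critical IoT services in two-hop satellite and terrestrial networks,'' arXiv:2003.09257, 2020.
\bibitem{TK} V. Y. F. Tan and O. Kosut, ``On the dispersions of three network information theory problems,'' \emph{IEEE Trans. Inf. Theory}, 2014, arXiv:1201.3901.
\bibitem{NH} R. Nomura and T. S. Han, ``Second-order Slepian--Wolf coding theorems for non-mixed and mixed sources,'' \emph{IEEE Trans. Inf. Theory}, 2014, arXiv:1207.2505.
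\bibitem{CEK} S. Chen, M. Effros, and V. Kostina, ``Lossless source coding in the point-to-point, multiple access, and random access scenarios,'' \emph{IEEE Trans. Inf. Theory}, 2020, arXiv:1902.03366.
\bibitem{AARV} B. Applebaum, B. Arkis, P. Raykov, and P. N. Vasudevan, ``Conditional disclosure of secrets: Amplification, closure, amortization, lower-bounds, and separations,'' in \emph{Proc. CRYPTO}, 2017.
\bibitem{AA} B. Applebaum and B. Arkis, ``On the power of amortization in secret sharing: $d$-uniform secret sharing and CDS with constant information rate,'' in \emph{Proc. TCC}, 2018.
\bibitem{Bar} D. A. Barrington, ``Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$,'' \emph{J. Comput. Syst. Sci.}, 1989.
\bibitem{CR} A. Chakrabarti and O. Regev, ``An optimal lower bound on the communication complexity of Gap-Hamming-Distance,'' \emph{SIAM J. Comput.}, 2012, arXiv:1009.3460.
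\bibitem{RY} A. Rao and A. Yehudayoff, ``Anti-concentration and the exact Gap-Hamming problem,'' arXiv:2201.01374, 2022.
\bibitem{AKB} A. Ashikhmin, G. Kramer, and S. ten Brink, ``Extrinsic information transfer functions: Model and erasure channel properties,'' \emph{IEEE Trans. Inf. Theory}, 2004.
\bibitem{Ho} T. Ho, M. M\'edard, R. Koetter, D. R. Karger, M. Effros, J. Shi, and B. Leong, ``A random linear network coding approach to multicast,'' \emph{IEEE Trans. Inf. Theory}, 2006.
\bibitem{Raz} R. Raz, ``A parallel repetition theorem,'' \emph{SIAM J. Comput.}, 1998.
\end{thebibliography}

\end{document}
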